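\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\numberwithin{equation}{section}

\begin{document}

\title[Colouring random Cayley graphs]{A short proof of Green's bound for the chromatic number of random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05C15. Secondary: 05C80, 11P70.}

\begin{abstract}
Let $\Gamma_A$ be the Cayley sum graph of a uniformly random subset $A$ of an abelian group of order $n$. Green proved that if $n$ is coprime to $6$ then, with high probability, $\chi(\Gamma_A) \leq (1+o(1))\frac{n}{2\log_2 n}$. We give a short proof, in which the main estimate is the summation of a geometric series and the only result quoted is Janson's inequality. The proof needs no condition on $n$.
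\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bollob\'as \cite{bollobas} showed that $(1+o(1))\frac{n}{2\log n}$ colours are necessary and sufficient whp\footnote{We write whp for ``with probability tending to $1$ as $n \to \infty$''. All logarithms are to base $2$, all implied constants are absolute, and $n$ is always assumed to be sufficiently large.} to colour the random graph $G(n,\frac12)$. Green \cite{green} obtained the same upper bound in a model with only $n$ random bits. For a subset $A$ of an abelian group $G$ of order $n$, the \emph{Cayley sum graph} $\Gamma_A$ has vertex set $G$, two distinct vertices being adjacent when their sum belongs to $A$. Green's theorem states that if $n$ is coprime to $6$ and $A$ is uniformly random, then $\chi(\Gamma_A) \leq (1+o(1))\frac{n}{2\log n}$ whp. This note gives a much shorter proof, which also covers the remaining abelian groups and supplies an error term.

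\begin{theorem}\label{main}
Let $G$ be any abelian group of order $n$, and let $A$ be a uniformly random subset of $G$. Then whp
\[ \chi(\Gamma_A) \leq \Big(1 + O\Big(\frac{\log\log n}{\log n}\Big)\Big) \frac{n}{2\log n}. \]
\end{theorem}

The constant $\frac12$ cannot be lowered in general. For $G = \Z/n\Z$ with $n$ prime, Green and Morris \cite{green-morris} proved that whp no independent set has more than $(2+o(1))\log n$ elements.

Several ideas below come from \cite{green}. As there, we remove colour classes of size $k \sim 2\log n$ greedily, following Bollob\'as, and we make a union bound possible by passing to random subsets $T$ with few additive quadruples. The graph that records the sums shared by two candidate colour classes, the use of its spanning forest, and the separate treatment of a single shared sum are also Green's.

The saving comes from the choice of $k$. In \cite{green}, $k$ and $|T|$ are adjusted until the expected number of $k$-cliques in $T$ is slightly below $n$, so that a typical clique shares no sum with any other. At this critical size the count by spanning forests is too weak for pairs of cliques that share almost all their sums. These are handled by a structural argument, involving dissociated sets, Tur\'an's theorem and a ``$K_5$ lemma'' proved by case analysis. It is for the sake of this argument that $n$ is taken coprime to $6$.

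We instead take $k$ below the critical size for $T$ by a multiple of $\log\log n$. Cliques then share sums very often, but this does no harm, because Janson's inequality involves only a ratio of moments. In return, the crudest count by forests deals with all overlaps of two or more sums at once. Both the adjustment of parameters and the structural argument disappear.

\emph{Previous results.} The bound $O(n/\log n)$ follows from work of Alon, Krivelevich and Sudakov \cite{aks}, as Alon observed in his study \cite{alon} of colourings of random Cayley graphs. For $G = \F_2^d$ the chromatic number is of smaller order, and Mrazovi\'c \cite{mrazovic} determined it exactly for most $d$. We know of no proof of Green's theorem other than the original one.

The use of Janson's inequality to prove Bollob\'as's theorem is standard \cite[Section 10.3]{alon-spencer}. In the Cayley sum graph of $\Z/n\Z$, $n$ prime, second moments for sets with distinct pairwise sums have been computed by Campos, Dahia and Marciano \cite[Section 9]{cdm} and by Joos, Larkin and Mattos \cite[Section 3]{jlm}. The latter calculation, which classifies overlaps by the rank of an incidence matrix, is close to the forest count in Section \ref{sec-overlap}. Those arguments find one independent set or clique in the whole graph, whereas for colouring we need one in every large set of vertices.

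\section{Preliminary reductions}\label{sec-reductions}

Throughout the paper we put
\begin{equation}\label{parameters}
s := \frac{n}{\log^2 n}, \qquad m := \Big\lceil \frac{n}{\log^8 n} \Big\rceil, \qquad k := \lfloor 2\log n - 26\log\log n \rfloor,
\end{equation}
and $q := k^4/m$. Since $k \leq 2\log n$ and $2^{k/2} \leq n/\log^{13} n$, we have
\begin{equation}\label{room}
q \leq \frac{16\log^{12} n}{n} \qquad \text{and} \qquad 2^{k/2} q \leq \frac{16}{\log n} \leq \frac14 .
\end{equation}

The complement of $\Gamma_A$ is $\Gamma_{G \setminus A}$, which has the same distribution as $\Gamma_A$. It therefore suffices to partition $G$ into few cliques of $\Gamma_A$. We shall look for them inside sets of the following kind.

\begin{definition}
An \emph{additive quadruple} is a quadruple $(a,b,c,d) \in G^4$ with $a \neq b$, $c \neq d$ and $a+b = c+d$. A set $T \subset G$ is \emph{thin} if $|T| = m$ and $T^4$ contains at most $2m^4/s$ additive quadruples.
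\end{definition}

\begin{lemma}\label{thinning}
Every set $S \subset G$ with $|S| \geq s$ has a thin subset.
\end{lemma}

\begin{proof}
Let $T$ be a uniformly random $m$-element subset of $S$. If the pairs $\{a,b\}$ and $\{c,d\}$ of an additive quadruple meet then they coincide, so at most $2m^2$ additive quadruples in $T^4$ have a repeated entry. At most $|S|^3$ additive quadruples in $S^4$ have four distinct entries, and each of these lies in $T^4$ with probability at most $(m/|S|)^4$. The expected number of additive quadruples in $T^4$ is thus at most $2m^2 + m^4/s \leq 2m^4/s$, and so some choice of $T$ is thin.
\end{proof}

The theorem now reduces to a statement about one fixed thin set.

\begin{proposition}\label{one-set}
If $T \subset G$ is thin, then the probability that $T$ contains no $k$-clique of $\Gamma_A$ is at most $\exp(-cn/\log^6 n)$, where $c > 0$ is an absolute constant.
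\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{one-set}]
The number of thin sets is at most $n^m = \exp(O(n/\log^7 n))$, so whp all of them contain $k$-cliques. By Lemma \ref{thinning}, so then does every set of at least $s$ vertices. Remove $k$-cliques one after another until fewer than $s$ vertices remain, and regard each remaining vertex as a clique. This partitions $G$ into at most
\[ \frac{n}{k} + s = \Big(1 + O\Big(\frac{\log\log n}{\log n}\Big)\Big) \frac{n}{2\log n} \]
cliques.
\end{proof}

\section{Janson's inequality}\label{sec-janson}

We use the following form of the inequality of \cite{janson}. It is also obtained by combining Theorems 8.1.1 and 8.1.2 of \cite{alon-spencer}.

\begin{theorem}[Janson]\label{janson-ineq}
Let $A$ be a uniformly random subset of a finite set $G$, and let $(B_x)_{x \in \mathcal{X}}$ be a finite nonempty family of nonempty subsets of $G$, not necessarily distinct. Put
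\[ \mu := \sum_{x \in \mathcal{X}} \P(B_x \subset A), \qquad \Delta := \sum_{\substack{x,y \in \mathcal{X} \\ B_x \cap B_y \neq \emptyset}} \P(B_x \cup B_y \subset A), \]
where the second sum is over ordered pairs and includes those with $x = y$. Then the probability that $A$ contains none of the $B_x$ is at most $\exp(-\mu^2/(2\Delta))$.
\end{theorem}

Fix a thin set $T$. For $x = (x_1,\dots,x_k) \in T^k$ write
\[ E[x] := \{x_i + x_j : 1 \leq i < j \leq k\}. \]
Call $x$ a \emph{Sidon tuple} if $|E[x]| = \binom{k}{2}$, and let $\mathcal{X} \subset T^k$ be the set of Sidon tuples. The entries of a Sidon tuple are distinct, since $x_i = x_j$ would give $x_i + x_h = x_j + x_h$ for any third index $h$. Hence they form a $k$-clique whenever $E[x] \subset A$.

Most tuples are Sidon. Indeed, if $\{i,j\} \neq \{i',j'\}$ then some index belongs to just one of these pairs. On fixing the other coordinates, we see that a uniformly random $x \in T^k$ satisfies $x_i + x_j = x_{i'} + x_{j'}$ with probability at most $1/m$. Therefore
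\begin{equation}\label{many-sidon}
|\mathcal{X}| \geq (1-q) m^k \geq \tfrac12 m^k .
\end{equation}

The other estimate we need is proved in the next section.

\begin{lemma}\label{overlap}
Let $x$ and $y$ be independent, uniformly random elements of $T^k$. Put $\ell := |E[x] \cap E[y]|$ if both are Sidon, and $\ell := 0$ otherwise. Then
\[ \E\big(2^{\ell} 1_{\ell \geq 1}\big) = O\Big(\frac{\log^6 n}{n}\Big). \]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{one-set}, assuming Lemma \ref{overlap}]
Apply Theorem \ref{janson-ineq} to the family $(E[x])_{x \in \mathcal{X}}$. We have $\mu = |\mathcal{X}| 2^{-\binom{k}{2}}$, and a pair of Sidon tuples with $\ell \geq 1$ common sums contributes $2^{\ell - 2\binom{k}{2}}$ to $\Delta$. By \eqref{many-sidon} and Lemma \ref{overlap},
\[ \frac{\Delta}{\mu^2} = \frac{m^{2k}}{|\mathcal{X}|^2}\, \E\big(2^{\ell} 1_{\ell \geq 1}\big) = O\Big(\frac{\log^6 n}{n}\Big), \]
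and the proposition follows.
\end{proof}

\section{Intersecting Sidon tuples}\label{sec-overlap}

\begin{proof}[Proof of Lemma \ref{overlap}]
Define a graph $H$ on $\{1,\dots,k\}$ as follows. If $x$ and $y$ are both Sidon, join $i \neq j$ when $y_i + y_j \in E[x]$; otherwise let $H$ have no edges. In either case $H$ has exactly $\ell$ edges. Let $r \leq k-1$ be the largest number of edges of a forest in $H$. If the components of $H$ have $r_1+1, r_2+1, \dots$ vertices, then $r = \sum_i r_i$, and so
\begin{equation}\label{edges}
\ell \leq \sum_i \frac{r_i(r_i+1)}{2} \leq \frac{r(r+1)}{2}.
\end{equation}

We bound the tail of $r$ in two ways. First, if $r \geq 1$ then $(x_i, x_j, y_{i'}, y_{j'})$ is an additive quadruple for some $i<j$ and $i'<j'$. For fixed indices this quadruple is uniformly distributed on $T^4$. As $T$ is thin,
\begin{equation}\label{one-edge}
\P(r \geq 1) \leq \binom{k}{2}^2 \cdot \frac{2}{s} \leq \frac{k^4}{2s}.
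\end{equation}

Second, fix $x$ and a forest $F$ on $\{1,\dots,k\}$ with $t \geq 1$ edges. Root each tree of $F$, and reveal the independent coordinates of $y$ in an order in which parents precede their children. For $F$ to lie in $H$, each of the $t$ vertices $j$ having a parent $i$ must satisfy $y_j \in E[x] - y_i$. Given the coordinates already revealed, this has probability at most $k^2/m$. There are at most $k^{2t}$ choices of $F$, so
\begin{equation}\label{forests}
\P(r \geq t) \leq k^{2t} (k^2/m)^t = q^t .
\end{equation}

For $2 \leq t \leq k-1$ we have
\[ \frac{t(t+1)}{2} = 3 + (t-2)\,\frac{t+3}{2} \leq 3 + (t-2)\Big(\frac{k}{2} + 1\Big). \]
Using \eqref{edges}, together with \eqref{one-edge} for $r = 1$ and \eqref{forests} for $r \geq 2$, we obtain
\begin{align*}
\E\big(2^{\ell} 1_{\ell \geq 1}\big) &\leq \frac{k^4}{s} + \sum_{t=2}^{k-1} 2^{t(t+1)/2} q^t \\
&\leq \frac{k^4}{s} + 8q^2 \sum_{t \geq 2} \big(2^{k/2+1} q\big)^{t-2} \leq \frac{k^4}{s} + 16 q^2,
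\end{align*}
because the ratio of the geometric series is at most $\frac12$ by \eqref{room}. Finally, $k^4/s \leq 16 n^{-1}\log^6 n$ and $q^2 = O(n^{-2}\log^{24} n)$. This proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\emph{Remark.} The martingale used in \cite{green} could take the place of Janson's inequality here. Let $N$ count the $x \in \mathcal{X}$ with $E[x] \subset A$. Let $D$ count the ordered pairs of such tuples, equal or not, that have a common sum, and let $f$ be the largest number of such tuples whose sets $E[x]$ are pairwise disjoint. Tur\'an's theorem gives $N^2 \leq fD$, so $\E f \geq \mu^2/\Delta$ by the Cauchy--Schwarz inequality. Adding or deleting one element of $A$ changes $f$ by at most $1$, so Azuma's inequality gives
\[ \P(f = 0) \leq \exp\big(-(\E f)^2/(2n)\big) \leq \exp(-c'n/\log^{12} n) \]
for an absolute constant $c' > 0$. This is enough if the numbers $8$ and $26$ in \eqref{parameters} are replaced by $14$ and $38$.

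\section{Further questions}

The number of colours used above is $n/(2\log n - 26\log\log n + O(1))$. We have not tried to optimise the constant $26$. The independence number of $G(n,\frac12)$ is whp $2\log n - 2\log\log n + O(1)$, which suggests the following question.

\begin{question}
Is $\chi(\Gamma_A) \leq n/(2\log n - (2+o(1))\log\log n)$ whp, for all abelian groups of order $n$?
\end{question}

Our argument also loses several powers of $k$, which would matter more in a sparse graph, where the colour classes are larger.

\begin{question}
Suppose that each element of $G$ is put in $A$ independently with probability $p = o(1)$. For which $p$ is $\chi(\Gamma_A)$ whp at most $1+o(1)$ times the expected chromatic number of $G(n,p)$?
\end{question}

\appendix

\section{Cayley graphs of arbitrary groups}

The only property of addition that mattered above was cancellation. We record the resulting extension of Theorem \ref{main}.

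\begin{proposition}\label{general}
Label the edges of $K_n$ so that no label appears more than twice at any vertex. Choose a uniformly random set of labels, and let $\Gamma$ consist of the edges whose labels were chosen. Then whp $\chi(\Gamma)$ satisfies the bound of Theorem \ref{main}.
\end{proposition}

\begin{proof}
For $a \neq b$, read $a+b$ throughout as the label of the edge $ab$. Include in the definition of a Sidon tuple that its entries are distinct, and allow a thin set to have $3m^4/s$ additive quadruples. The latter change multiplies the bound \eqref{one-edge} by $\frac32$. Three counts remain to be checked.

In Lemma \ref{thinning}, an edge meets at most three edges with its own label, itself included. So at most $6m^2$ additive quadruples in $T^4$ have a repeated entry. There are at most $2|S|^3$ additive quadruples in $S^4$, and the expectation is at most $6m^2 + 2m^4/s \leq 3m^4/s$.

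In \eqref{many-sidon}, writing $K = \binom{k}{2}$, the proportion of tuples that are not Sidon is at most $K/m + \binom{K}{2} \cdot 2/m = K^2/m \leq q$.

In \eqref{forests}, we may assume that $x$ is Sidon. At most $2K \leq k^2$ vertices are then joined to a given $y_i$ by an edge with label in $E[x]$, so the bound is unchanged.
\end{proof}

In any finite group, labelling the edge $ab$ by $\{a^{-1}b, b^{-1}a\}$ satisfies the hypothesis. The bound therefore holds for the Cayley graph of a uniformly random symmetric set of non-identity elements in any group of order $n$, abelian or not.

\begin{thebibliography}{99}

\bibitem{alon} N. Alon, \emph{The chromatic number of random Cayley graphs}, European J. Combin. \textbf{34} (2013), 1232--1243.

\bibitem{aks} N. Alon, M. Krivelevich and B. Sudakov, \emph{List coloring of random and pseudo-random graphs}, Combinatorica \textbf{19} (1999), 453--472.

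\bibitem{alon-spencer} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 3rd ed., Wiley, 2008.

\bibitem{bollobas} B. Bollob\'as, \emph{The chromatic number of random graphs}, Combinatorica \textbf{8} (1988), 49--55.

\bibitem{cdm} M. Campos, G. Dahia and J. P. Marciano, \emph{On the independence number of sparser random Cayley graphs}, J. London Math. Soc. \textbf{110} (2024), e70041; arXiv:2406.09361.

\bibitem{green} B. Green, \emph{On the chromatic number of random Cayley graphs}, Combin. Probab. Comput. \textbf{26} (2017), 248--266; arXiv:1308.1872.

\bibitem{green-morris} B. Green and R. Morris, \emph{Counting sets with small sumset and applications}, Combinatorica \textbf{36} (2016), 129--159.

\bibitem{janson} S. Janson, \emph{Poisson approximation for large deviations}, Random Structures Algorithms \textbf{1} (1990), 221--229.

\bibitem{jlm} F. Joos, J. Larkin and L. Mattos, \emph{On subgraph thresholds of random Cayley sum graphs}, preprint (2026), arXiv:2612.35498.

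\bibitem{mrazovic} R. Mrazovi\'c, \emph{One-point concentration of the clique and chromatic numbers of the random Cayley graph on $\F_2^n$}, arXiv:1510.05991.

\end{thebibliography}

\end{document}
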